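\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\S\arabic{section}}
\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\swapnumbers
\newtheorem{theorem}{THEOREM}[subsection]
\newtheorem{lemma}[theorem]{LEMMA}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\GR}{\mathfrak{G}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\begin{center}
{\LARGE\bf On rank two sheaves on the projective plane\\ and Kronecker modules, or\\
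How to get the Gorodentsev--Leyenson\\ embedding by counting eigenvalues\par}
\vspace{.4cm}
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\section{Introduction}

\subsection{What this note is about}

Fix $k\ge1$ and a complex $3$-dimensional space $V$, and put $\PP_2=\PP(V)$.
Let $\M=\M(2;-1;k)$ be the moduli space of $\mu$-stable torsion free sheaves on
$\PP_2$ of rank $2$ with $c_1=-1$ and $c_2=k$. It is a fine moduli space, smooth
and projective of dimension $4(k-1)$. A universal sheaf $\F$ on $\PP_2\times\M$
gives the rank $k-1$ bundle $\G=R^1\pi_*\F$ on $\M$. Here and below, $\pi$ is the
projection along $\PP_2$.

Gorodentsev and Leyenson \cite{GL} studied the numbers
$a_k=c_{\rm top}(\G^{\oplus4})$, which come from a supersymmetric gauge theory
with four flavours. Their main theorem realizes $\M$ as a zero scheme in a
Grassmann bundle, and $\G$ as the restriction of a tautological bundle. We give a
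short proof of this theorem. Their toric computation of the $a_k$ is not
discussed here.

\subsection{Approach and results}\label{results}

A \emph{Kronecker module} is a linear map $b\colon V^*\otimes U_1\to U_2$. We view
it as a family of maps $b_l\colon U_1\to U_2$ depending linearly on $l\in V^*$.
Fix an isomorphism $V\cong\Lambda^2V^*$ by a volume form. Then $b$ defines the map
\begin{equation}\label{i}
 \mathfrak i\colon V\otimes U_1\to V^*\otimes U_2,\qquad
 (l\wedge m)\otimes w\mapsto l\otimes b_mw-m\otimes b_lw .
\end{equation}
Let $\N=\N(3;k,k-1)$ be the moduli space of stable modules with $\dim U_1=k$ and
$\dim U_2=k-1$, and let $V^*\otimes\U_1\to\U_2$ be the universal module. Let
$\pr\colon\GR\to\N$ be the Grassmann bundle of $(k-1)$-dimensional subspaces in
the fibres of $V\otimes\U_1$, with tautological subbundle $\cS$. The composition
\begin{equation}\label{section}
 \cS\hookrightarrow V\otimes\pr^*\U_1
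 \xrightarrow{\ \mathfrak i\ }V^*\otimes\pr^*\U_2
\end{equation}
is a section of $V^*\otimes\cS^*\otimes\pr^*\U_2$. Denote its zero scheme by $\Z$.

The universal module and the universal sheaf may both be twisted by line bundles
from the base. As in \cite{GL}, we remove this freedom by requiring
$\det\U_1\cong\det\U_2$ and $\det R^1\pi_*\F(-1)\cong\det R^1\pi_*\F$
(see \ref{norm}).

\begin{theorem}[{\cite[Theorem 1.2.1]{GL}}]\label{main}
There is an isomorphism of schemes $\M\cong\Z$ which takes $\G$ to
$\pr^*\U_2|_\Z$.
\end{theorem}

A point of $\Z$ is a complex
$\cO(-1)^{k-1}\xrightarrow{\alpha}\Omega(1)^k\xrightarrow{\beta}\cO^{k-1}$.
The central task is to show that it is a monad with torsion free cohomology. We
observe that $k$ points at which $\alpha$ drops rank would produce $k$ distinct
eigenvalues of an operator on a space of dimension less than $k$
(Lemma \ref{alpha}). After this, the stability of the cohomology sheaf is
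immediate. In the opposite direction, a smallest destabilizing submodule is itself
stable, and one first Chern class then shows that it is the whole module
(Lemma \ref{converse}).

The theorem is proved in \ref{geom}. The same construction is carried out in
\cite{GL} for an infinite series of helix foundations. In \ref{helix} we deduce
these variants from Theorem \ref{main}.

\subsection{About the earlier proofs}

The construction of $\Z$ and its comparison with $\M$ through monads are those of
\cite{GL}, who follow an approach of Ellingsrud and Str{\o}mme (see \cite{ES2}).
The proof in \cite{GL} passes through the stability of the rank $k+1$ bundle
$\ker\beta$. It has three steps:
\begin{itemize}
\item[--] Dr\'ezet's theorem \cite[Prop.~27]{Dr}, by which $b$ is stable exactly
when $\beta$ is onto with stable kernel;
\item[--] a Harder--Narasimhan argument which transfers stability between
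$\ker\beta$ and the cohomology sheaf;
\item[--] a Jordan--H\"older and mutation argument for the injectivity of $\alpha$.
\end{itemize}

The closest later work is by Ohkawa \cite[\S3.1]{Oh2}. For sheaves of any rank with
$c_1=1$, he expresses stability as the stability of a Kronecker module together
with one vanishing condition. He starts from the identification of the moduli of
sheaves with the moduli of quiver representations, and from a description of the
relevant chamber of weights. Both are taken from \cite{Oh1}, where Bridgeland
stability is used. The identification goes back to Dr\'ezet and Le Potier
\cite{DL}; see \cite{Ma} for a recent treatment.

The proof below uses none of these comparison theorems, and it never needs the
stability of $\ker\beta$. Some of its ingredients have clear ancestors. Reading
points of the plane as joint eigenvalues is familiar from the ADHM description of
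framed sheaves \cite{Na}. The degree count which ends Lemma \ref{converse} is of
the kind used for extensions of minimal degree in \cite[Lemma 2.5.1]{GL} and
\cite{Yo}. The passage to families in \ref{families} is standard
(cf.\ \cite[ch.~II, \S4]{OSS}). The reflection in \ref{helix} comes from \cite{BGP}
and was applied to Kronecker moduli in \cite{Dr}. What appears to be new is the
eigenvalue argument of Lemma \ref{alpha}, and the reduction of the converse to
Lemma \ref{beta}.

\subsection{About the quoted facts}\label{quoted}

All schemes are of finite type over $\CC$. Apart from textbook material,
\ref{geom} uses two general facts. Neither of them involves the stability of sheaves.

\smallskip
\noindent{\bf (A)} \emph{Kronecker moduli} \cite{Dr,ES1,Ki}.
A submodule of $b$ is a pair of subspaces $W_1\subset U_1$, $W_2\subset U_2$ with
$b(V^*\otimes W_1)\subset W_2$. The module is stable if and only if
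\begin{equation}\label{king}
 \dim W_1\cdot\dim U_2<\dim W_2\cdot\dim U_1
\end{equation}
for all submodules except zero and the whole module. For coprime dimensions the
moduli space of stable modules is smooth, projective and fine. That is, a family
of stable modules over $S$ is, up to a twist by a line bundle, the pull-back of the
universal one under a unique morphism. Moreover, every automorphism of such a
family is multiplication by an invertible function.

\smallskip
\noindent{\bf (B)} \emph{Beilinson's spectral sequence} \cite{Be,Or}.
For a coherent sheaf $\F$ on $\PP_2\times S$ there is a spectral sequence with
\[
 E_1^{-j,q}=\pi^*R^q\pi_*\bigl(\F(-j)\bigr)\otimes\Omega^j(j),\qquad j=0,1,2,
\]
which converges to $\F$ in total degree $0$ and to zero in the other degrees.

\section{The moduli space as a zero scheme}\label{geom}

\subsection{Linear data of a complex on $\PP_2$}

Let $U_0,U_1,U_2$ have dimensions $k-1,\,k,\,k-1$. Given a module $b$ and a
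subspace $W\subset U_1$, write $bW=\sum_l b_lW$. Call $W$ \emph{deficient} if
$\dim bW<\dim W$. Then
\begin{equation}\label{stab}
 b\text{ is stable}\iff\text{no proper subspace of $U_1$ is deficient.}
\end{equation}
Indeed, for $0<\dim W_1<k$ the inequality (\ref{king}) says that
$\dim W_2\ge\dim W_1$. For $W_1=0$ it is automatic. For $W_1=U_1$ the condition is
$bU_1=U_2$, and this holds as soon as one hyperplane of $U_1$ is not deficient.

The fibre of $\Omega(1)$ at $x$ is the plane $x^\perp\subset V^*$ of linear forms
vanishing at $x$. We have $\Hom(\Omega(1),\cO)=V$ and
$\Hom(\cO(-1),\Omega(1))=\Lambda^2V^*=V$, where $l\wedge m$ corresponds to the
section $y\mapsto l(y)m-m(y)l$. So a pair of maps
\begin{equation}\label{complex}
 U_0\otimes\cO(-1)\xrightarrow{\ \alpha\ }U_1\otimes\Omega(1)
 \xrightarrow{\ \beta\ }U_2\otimes\cO
\end{equation}
is the same as a linear map $a\colon U_0\to V\otimes U_1$ together with a Kronecker
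module $b$. On the fibres at $x$ we have
\[
 \ker\alpha_x=a^{-1}(x\otimes U_1),\qquad
 \beta_x(w\otimes l)=b_lw\quad(l\in x^\perp).
\]
By (\ref{i}), the equation $\beta\alpha=0$ means $\mathfrak i\circ a=0$.

We call a complex (\ref{complex}) \emph{admissible} if $a$ is injective and $b$ is
stable. We call it a \emph{monad} if $\alpha$ is injective as a map of sheaves and
$\beta$ is onto.

\subsection{Where the two maps degenerate}

\begin{lemma}\label{beta}
If $b$ is stable, then $\beta$ is onto.
\end{lemma}

\begin{proof}
Suppose that a hyperplane $H\subset U_2$ contains $b_lU_1$ for all $l\in x^\perp$.
Take $h\in V^*$ with $h(x)\ne0$, and a hyperplane $W\subset U_1$ contained in
$b_h^{-1}(H)$. Then $bW\subset H$. Since $\dim W=k-1$ and $\dim H=k-2$, the subspace
$W$ is deficient.
\end{proof}

\begin{lemma}\label{alpha}
In an admissible complex, $\alpha_x$ fails to be injective for at most $k-1$
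points $x$.
\end{lemma}

\begin{proof}
Suppose that there are $k$ such points. Choose $h\in V^*$ vanishing at none of them,
and represent them by vectors $x_1,\dots,x_k$ with $h(x_i)=1$. Since $a$ is
injective, there are $u_i\in U_0$ and non-zero $w_i\in U_1$ with
$a(u_i)=x_i\otimes w_i$.

Write $x_i=l\wedge m$, where $l,m$ is a basis of $x_i^\perp$. The equation
$\mathfrak i(x_i\otimes w_i)=0$ gives $b_lw_i=b_mw_i=0$. For every $f\in V^*$ the form
$f-f(x_i)h$ lies in $x_i^\perp$, and therefore
\begin{equation}\label{eigen}
 b_fw_i=f(x_i)\,b_hw_i .
\end{equation}

Let $W$ be the span of the $w_i$. It lies in the image of
$(h\otimes{\rm Id})\circ a\colon U_0\to U_1$, so $\dim W\le k-1$. Hence $W$ is not
deficient. But $bW=b_hW$ by (\ref{eigen}), so $b_h\colon W\to bW$ is bijective. Take
$f$ with distinct values at $x_1,\dots,x_k$. By (\ref{eigen}), the operator
$b_h^{-1}b_f$ on $W$ has $k$ distinct eigenvalues, which is impossible.
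\end{proof}

\subsection{Stability of the cohomology sheaf}

Whenever $\beta$ is onto, the sheaf $K=\ker\beta$ is locally free and
\begin{equation}\label{vanish}
 \Hom(K,\cO(-1))=0,
\end{equation}
because $\Hom(\Omega(1),\cO(-1))=0$ and $\Ext^1(\cO,\cO(-1))=0$.

\begin{lemma}\label{direct}
An admissible complex is a monad, and its cohomology sheaf belongs to $\M$.
\end{lemma}

\begin{proof}
By Lemmas \ref{beta} and \ref{alpha} there is an exact sequence
\[
 0\to U_0\otimes\cO(-1)\to K\to F\to0
\]
with $F$ locally free outside a finite set. For every point $x$ we have
$\Hom(\cO_x,K)=0$ and $\Ext^1(\cO_x,\cO(-1))=0$. Hence $\Hom(\cO_x,F)=0$, and $F$ is
torsion free. Its rank is $2$, and its total Chern class is
$(1-t+t^2)^k(1-t)^{1-k}=1-t+kt^2$, where $t$ is the class of a line.

If $F$ were not stable, it would have a torsion free quotient of rank $1$ with
$c_1\le-1$. Such a quotient embeds into $\cO(-1)$, contrary to (\ref{vanish}).
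\end{proof}

\begin{lemma}\label{converse}
A monad {\rm(\ref{complex})} whose cohomology sheaf $F$ belongs to $\M$ is admissible.
\end{lemma}

\begin{proof}
The map $a$ is injective because $\alpha$ is. The space $U_1$ is deficient; let
$W\subset U_1$ be a deficient subspace of least dimension. By (\ref{stab}) we must
show that $n=\dim U_1/W$ is zero.

A hyperplane of $W$ is not deficient, so $\dim bW=\dim W-1$. By (\ref{stab}) the
module $(W,bW)$ is stable, and by Lemma \ref{beta} the map
$W\otimes\Omega(1)\to bW\otimes\cO$ is onto. The snake lemma now shows that $K$ maps
onto the bundle $K'$ in the exact sequence
\[
 0\to K'\to(U_1/W)\otimes\Omega(1)\to(U_2/bW)\otimes\cO\to0 .
\]
Both quotient spaces have dimension $n$, so $K'$ has rank $n$ and $c_1(K'(1))=0$.

Let $C$ be the cokernel of the composition $U_0\otimes\cO\to K(1)\to K'(1)$. The image
of this map is globally generated, so $c_1(C)\le0$. On the other hand, $C$ is a
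quotient of $F(1)$, which is stable of slope $1/2$. Hence $C$ has rank $0$. Thus
$K'(1)$ has $n$ generically independent sections. Their wedge product is a non-zero
section of $\det K'(1)\cong\cO$, so it vanishes nowhere and $K'\cong\cO(-1)^n$.
Since $K$ maps onto $K'$, (\ref{vanish}) gives $n=0$.
\end{proof}

\subsection{Monads on $\PP_2\times S$}\label{families}

Let $\A_0,\A_1,\A_2$ be vector bundles of ranks $k-1,\,k,\,k-1$ on a scheme $S$. A
complex
\begin{equation}\label{relative}
 \pi^*\A_0\otimes\cO(-1)\xrightarrow{\ \alpha\ }\pi^*\A_1\otimes\Omega(1)
 \xrightarrow{\ \beta\ }\pi^*\A_2
\end{equation}
on $\PP_2\times S$ is the same as a pair of bundle maps $a\colon\A_0\to V\otimes\A_1$
and $b\colon V^*\otimes\A_1\to\A_2$ with $\mathfrak i\circ a=0$ on $S$. We call it
admissible if it is admissible over every closed point of $S$.

\begin{lemma}\label{fam}
Taking cohomology is a bijection from the isomorphism classes of admissible
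complexes {\rm(\ref{relative})} to the isomorphism classes of $S$-flat sheaves $\F$
with fibres in $\M$. It commutes with base change and with twists by line bundles
from $S$, and $\A_i\cong R^1\pi_*\F(i-2)$.
\end{lemma}

\begin{proof}
In an admissible complex, $\beta$ is onto and $\alpha$ is injective on every fibre
of $\pi$, by Lemma \ref{direct}. So $\ker\beta$ is a vector bundle. By the local
flatness criterion, $\alpha$ is injective and $\F=\ker\beta/\operatorname{im}\alpha$
is $S$-flat. The formation of $\F$ commutes with base change and twists, and its
fibres lie in $\M$.

Conversely, let $\F$ be $S$-flat with fibres $F\in\M$. For $j=0,1,2$, stability gives
\[
 H^0(F(-j))=0,\qquad H^2(F(-j))=\Hom(F,\cO(j-3))^*=0 .
\]
By Riemann--Roch and base change, the sheaves $\A_i=R^1\pi_*\F(i-2)$ are locally
free of ranks $k-1,\,k,\,k-1$, and the other direct images vanish. So (B) presents
$\F$ as the cohomology of a monad (\ref{relative}). By flatness it restricts to a
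monad for each fibre of $\F$, and it is admissible by Lemma \ref{converse}.

It remains to see that a map between the cohomology sheaves of two monads
$C^\bullet$, $D^\bullet$ of the form (\ref{relative}) lifts to a unique map of
complexes. Unique lifts glue, so we may take $S$ affine. There are no higher
$\Ext$ groups among $\cO(-1),\Omega(1),\cO$, and no non-zero maps from a later
member of this list to an earlier one. Hence the spectral sequence
\[
 E_1^{p,q}=\bigoplus_i\Ext^q(C^i,D^{i+p})\ \Rightarrow\ \Ext^{p+q}(C^\bullet,D^\bullet)
\]
is concentrated in $q=0$, $p\ge0$. Its limit in degree $0$ is therefore the space of
maps of complexes.
\end{proof}

\subsection{The isomorphism $\M\cong\Z$}\label{iso}

By (A), a family $b$ of stable modules over $S$, taken up to isomorphism and twist,
is the same as a morphism $S\to\N$. A fibrewise injective map $a$, taken up to
isomorphism of $\A_0$, is a rank $k-1$ subbundle of $V\otimes\A_1$. The automorphisms
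of $b$ are scalar, so they preserve this subbundle. Thus pairs $(a,b)$, up to
isomorphism and twist, are the same as morphisms $S\to\GR$. Such a morphism factors
through the zero scheme of (\ref{section}) exactly when $\mathfrak i\circ a=0$.

So $\Z$ represents the functor of admissible complexes modulo twists. By
Lemma \ref{fam}, this is the functor of flat families of sheaves from $\M$ modulo
twists. Hence $\Z\cong\M$.

\subsection{Normalization and the bundle $\G$}\label{norm}

Twisting by a line bundle $L$ multiplies $\det\A_1\otimes(\det\A_2)^{-1}$ by
$L^{k-(k-1)}=L$. So exactly one twist satisfies $\det\A_1\cong\det\A_2$. This
justifies both normalizations in \ref{results}.

The tautological complex over $\Z$ has $(\A_0,\A_1,\A_2)=(\cS,\pr^*\U_1,\pr^*\U_2)|_\Z$.
By \ref{iso} its cohomology is a universal sheaf $\F$. By Lemma \ref{fam},
\[
 R^1\pi_*\F(-1)\cong\pr^*\U_1|_\Z,\qquad R^1\pi_*\F\cong\pr^*\U_2|_\Z .
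\]
These two bundles have isomorphic determinants, so $\F$ is the normalized universal
sheaf and $\G\cong\pr^*\U_2|_\Z$. This completes the proof of
Theorem \ref{main}.\qed

\section{Other helix foundations}\label{helix}

\subsection{The series of zero schemes}

Put $X_1=\Omega(1)$, $X_2=\cO$ and $H_\nu=\Hom(X_\nu,X_{\nu+1})$. By \cite{GR}, the
coevaluation maps give exact sequences of vector bundles
\begin{equation}\label{mutation}
 0\to X_\nu\to H_\nu^*\otimes X_{\nu+1}\to X_{\nu+2}\to0,
\end{equation}
which define $X_3,X_4,\dots$ in turn. Here $\dim H_\nu=3$ and $H_{\nu+1}=H_\nu^*$,
and the second map is evaluation.

Put $d_0=k-1$, $d_1=k$ and $d_{\nu+1}=3d_\nu-d_{\nu-1}$. Consecutive terms are
coprime. A \emph{module of level $\nu$} is a map $b\colon H_\nu^*\otimes A\to B$ with
$\dim A=d_\nu$ and $\dim B=d_{\nu-1}$. It is the same as a map
$\beta\colon A\otimes X_\nu\to B\otimes X_{\nu+1}$.

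Over the moduli space of stable modules of level $\nu$, consider the Grassmann bundle
of $(k-1)$-dimensional subspaces $U_0\subset A\otimes\Hom(\cO(-1),X_\nu)$. It carries
a tautological family of sequences
\begin{equation}\label{general}
 U_0\otimes\cO(-1)\xrightarrow{\ \alpha\ }A\otimes X_\nu
 \xrightarrow{\ \beta\ }B\otimes X_{\nu+1}.
\end{equation}
Let $\Z_\nu$ be the subscheme defined by $\beta\alpha=0$, so that $\Z_1=\Z$.

\subsection{Reduction to the first foundation}

\begin{theorem}[{cf.\ \cite[Lemma 2.6.1]{GL}}]
For every $\nu\ge1$ we have $\Z_\nu\cong\M$, and over $\Z_\nu$ the sequence
{\rm(\ref{general})} is a monad whose cohomology is a universal sheaf.
\end{theorem}

\begin{proof}
Surjections $b\colon H_\nu^*\otimes A\to B$ correspond to inclusions
$R=\ker b\subset H_\nu^*\otimes A$. Such an inclusion is a module
$b'\colon H_{\nu+1}^*\otimes R\to A$ of level $\nu+1$. By (\ref{king}), every stable
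module of level $\nu$ is a surjection, and every stable module of level $\nu+1$
comes from an inclusion.

For $W\subset A$, the largest subspace of $R$ which $b'$ sends into $W$ is
$R_W=R\cap(H_\nu^*\otimes W)$, of dimension $3\dim W-\dim bW$. For $0\ne W\ne A$, the
inequality (\ref{king}) for $(R_W,W)$ is therefore the same as that for $(W,bW)$. So
$b$ is stable if and only if $b'$ is. The passage from $b$ to $b'$ and back takes a
kernel or a cokernel of constant rank. Hence it is an equivalence between families of
stable modules of levels $\nu$ and $\nu+1$, compatible with base change and twists.

The bundle $H_\nu^*\otimes A\otimes X_{\nu+1}$ contains the subbundles $A\otimes X_\nu$
and $R\otimes X_{\nu+1}$. By (\ref{mutation}) and the definition of $R$, the quotients
are $A\otimes X_{\nu+2}$ and $B\otimes X_{\nu+1}$. Each of the maps $\beta$, $\beta'$
is the inclusion of one subbundle followed by the projection modulo the other. So, in
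any family, $\beta$ and $\beta'$ have the same kernel $K$ and the same cokernel. By
Lemma \ref{beta} and induction the cokernel is zero. Thus $K$ is a vector bundle whose
formation commutes with base change.

A lift to $\Z_\nu$ of a family of stable modules over $S$ is a map
$\pi^*\A_0\otimes\cO(-1)\to K$, where $\A_0$ has rank $k-1$ and is taken up to
isomorphism, such that $\A_0|_s\to H^0(K_s(1))$ is injective for each closed point $s$.
This description involves only $K$. Hence $\Z_\nu\cong\Z_{\nu+1}$, and the two
tautological complexes have the same cohomology sheaves up to a twist. The statement
follows from the case $\nu=1$, proved in \ref{geom}.
\end{proof}

\end{document}
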